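\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\free}{\mathrm{free}}

\begin{document}

\title[A Fermi liquid on the Bethe lattice]{A Fermi liquid ground state for the
Hubbard model on the Bethe lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a homogeneous ground state of the weakly coupled Hubbard model on
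every regular tree of degree at least three. It depends analytically on the
coupling, its occupation function jumps at the Fermi level, and it satisfies
Luttinger's theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct a metallic ground state for the Hubbard Hamiltonian
\[
H=\sum_{x,y,s}h(x,y)\,c^*_{xs}c_{ys}-\mu\sum_{x,s}n_{xs}
+U\sum_x n_{x\uparrow}n_{x\downarrow}
\]
on the Bethe lattice $\T$, the tree in which every vertex has $q+1\ge3$
neighbors. Here $s\in\{\uparrow,\downarrow\}$, $n_{xs}=c^*_{xs}c_{xs}$, and $h$
is $q^{-1/2}$ times the adjacency operator. The spectrum of $h$ is $[-2,2]$, and
its spectral measure at a vertex is
\[
dm(E)=\frac{q(q+1)\sqrt{4-E^2}}{2\pi((q+1)^2-qE^2)}\,dE .
\]

For $|\mu|<2$ the free system is a metal: the occupation of one-particle states
drops from $1$ to $0$ at energy $\mu$, where the density of states is positive.
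Landau's theory of the Fermi liquid predicts that a discontinuity survives a weak
interaction. For short-range Euclidean models with time-reversal symmetry this is
expected to fail at zero temperature, because of Cooper pairing \cite{KL}. For the
Bethe lattice, Lunts, Georges, Stoudenmire and Fishman \cite{LGSF} found the
discontinuity numerically when $q=2$. We prove that such a state exists for all
$q\geq2$ and all small $U$ of either sign.

We work with the dynamics generated by $H$ on the CAR algebra of $\T$. As usual, a
ground state is a state $\varrho$ with $\varrho(A^*[H,A])\ge0$ for all local $A$.
We write $d(x,y)$ for the distance and fix a vertex $o$.

\begin{theorem}\label{thm1}
Let $q\ge2$ and $|\mu|<2$. There is $U_0>0$ and a family of states
$\varrho_{\beta,U}$, for $1\le\beta\le\infty$ and $-U_0<U<U_0$, with the following
properties.
\begin{enumerate}
\item $\varrho_{\beta,U}$ is a $\beta$-KMS state for $\beta<\infty$ and a ground
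state for $\beta=\infty$. It is invariant under $\Aut(\T)$, spin rotations, gauge
transformations and time reversal.
\item For local $A$, the function $\varrho_{\beta,U}(A)$ extends holomorphically to
$|U|<U_0$, with a bound independent of $\beta$. For $\beta<\infty$ its Taylor
series is the perturbation series about the free Gibbs state. The state
$\varrho_{\infty,U}$ is the limit of $\varrho_{\beta,U}$ along a sequence
$\beta\to\infty$ that does not depend on $U$.
\item For local $A,B$ and $g\in\Aut(\T)$,
\[
|\varrho_{\beta,U}(A\,gB)-\varrho_{\beta,U}(A)\varrho_{\beta,U}(B)|
\le C_{A,B}\,q^{-d(o,go)/7}.
\]
\end{enumerate}
\end{theorem}

The Green function of a state $\varrho$ is the operator on $\ell^2(\T)$ with kernel
\begin{equation}\label{green}
\mathcal G(x,y;\omega)=i\int_0^\infty e^{-\omega t}
\varrho\bigl(\{c_{xs}(t),c^*_{ys}\}\bigr)\,dt,\qquad\omega>0 .
\end{equation}
For $U=0$ it equals $(h-\mu-i\omega)^{-1}$.

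\begin{theorem}\label{thm2}
Let $\varrho=\varrho_{\infty,U}$, with $U_0$ sufficiently small. Then
\[
\mathcal G(\omega)=\bigl(h-\mu-i\omega+\Sigma(\omega,h)\bigr)^{-1},
\]
where $\Sigma(\omega,E)$ is holomorphic in $E$ near $[-2,2]$, is of class
$C^{1,1/10}$ in $\omega\in\mathbb R$, and has norm $O(U)$ in this class. The
function $E-\mu+\Sigma(0,E)$ is real on $[-2,2]$, where it has a single, simple
zero $E_F=\mu+O(U)$. Moreover $\varrho(c^*_{ys}c_{xs})=n(h)(x,y)$, where the
occupation function $n$ is continuous on $[-2,2]\setminus\{E_F\}$ and
\[
n(E_F-0)-n(E_F+0)=Z:=\bigl(1+i\partial_\omega\Sigma(0,E_F)\bigr)^{-1}=1+O(U^2).
\]
\end{theorem}

The position of the Fermi level is determined by the density, exactly as for free
fermions. This is Luttinger's theorem.

\begin{theorem}\label{thm3}
In the same state, $\varrho(n_{xs})=m([-2,E_F])$.
\end{theorem}

\begin{remark}
We do not claim that $\varrho_{\infty,U}$ is the only ground state, or that it
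minimizes the energy per site. On a tree the boundary of a finite set is
comparable to its volume, so stability under local perturbations does not imply
minimal energy density. At half filling, for example, the state of lowest energy
found in \cite{LGSF} is antiferromagnetic. Theorem~\ref{thm1} shows that the
normal state exists there as well.
\end{remark}

The closest rigorous result is the construction by Feldman, Kn\"orrer and
Trubowitz \cite{FKT} of a two-dimensional Fermi liquid at zero temperature. It
requires an asymmetric Fermi curve, and so excludes time-reversal symmetry. For
symmetric Fermi curves, Fermi liquid behavior is known down to temperatures of
order $e^{-c/|U|}$ \cite{DR,BGM}. Ground states have also been constructed in one
dimension, where the jump disappears \cite{BGPS}, and for the half-filled
honeycomb lattice, where the density of states vanishes at the Fermi level
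\cite{GM}. We know of no earlier proof of a zero-temperature Fermi liquid for a
time-reversal invariant model with a short-range interaction and a positive density
of states.

The free propagator decays like $q^{-d/2}$ in space and like $1/\tau$ in imaginary
time. It is summable in neither variable, and the spatial sum diverges
exponentially. However, once self-energy insertions are resummed, at least three
lines cross every cut of a self-energy graph. To exploit this without expanding
the fermionic determinants, we decompose the propagator by time scale and by height
in the tree, and integrate in the order given by the sum of these two indices. This
proves that the skeleton expansion of Luttinger and Ward \cite{LW} converges
uniformly in $\beta$. A second difficulty is to show that the sum is a state, since
we do not obtain it as a limit of finite-volume Gibbs states at fixed $U$. We show
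that a strict form of reflection positivity persists along the real $U$ axis.

Several ingredients are borrowed. The single scale estimate combines the tree
formula and determinant bounds of \cite{SW,PS} with a majorant argument in the
spirit of \cite{BW}. The decomposition of radial kernels is that of \cite{HSS}.
Fixing the propagator by a counterterm and then inverting is the strategy of
\cite{FST}. Fermionic reflection positivity goes back to \cite{OS}, and the
recursion on the tree is the quantum cavity equation, used for bosons in
\cite{STZ}.

The paper is organized as follows. Section~\ref{sec:free} sets up the perturbation
series. Sections~\ref{sec:single} and~\ref{sec:skel} prove the convergence of the
skeleton expansion, and Section~\ref{sec:dyson} solves the Dyson equation.
Positivity is established in Section~\ref{sec:rp}. The theorems are proved in
Sections~\ref{sec:posT} and~\ref{sec:zeroT}.

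\section{Free propagator estimates}\label{sec:free}

We recall some spherical analysis from \cite{FN}. Let $s_d\le2q^d$ be the
cardinality of a sphere of radius $d$. For bounded $F$,
\begin{equation}\label{inversion}
F(h)(x,y)=\int_{-2}^2F(E)\varphi_E(d(x,y))\,dm(E).
\end{equation}
The spherical function $\varphi_E(d)$ is a real polynomial in $E$, and
\begin{equation}\label{spherical}
|\varphi_E(d)|\le C(1+d)q^{-(1/2-a)d}\quad\text{on }
\mathcal E_a:=\{\xi+\xi^{-1}:1\le|\xi|\le q^a\}.
\end{equation}
A radial kernel $f(d)=O(q^{-bd})$ with $b>1/2$ equals $F(h)$ for
$F(E)=\sum_ds_df(d)\varphi_E(d)$. For $|\xi|>1$, the kernel of
$(\xi+\xi^{-1}-h)^{-1}$ is $q^{-d/2}\xi^{-d}/(\xi-q^{-1}\xi^{-1})$.

Let $1\le\beta<\infty$, let $N$ be a large even integer, and put $\delta=\beta/N$.
Fields and kernels are $\beta$-antiperiodic functions of $\tau\in\delta\mathbb Z$.
Sums over $\tau$ run over one period, and $|\tau|$ is the distance to
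$\beta\mathbb Z$. For Matsubara frequencies $\omega\in(2\mathbb Z+1)\pi/\beta$ with
$|\omega|<\pi/\delta$, we set
\[
\hat f(\omega)=\delta\sum_\tau e^{i\omega\tau}f(\tau),\qquad
\norm f_1=\delta\sum_\tau|f(\tau)|,\qquad
\norm f_F=\beta^{-1}\sum_\omega|\hat f(\omega)| .
\]
Unless stated otherwise, constants are independent of $\beta$ and $\delta$.

The model is described by Grassmann fields $\psi_{xs}(\tau),\bar\psi_{xs}(\tau)$
with weight $e^{-S+V}$, where
\begin{align*}
S&=\sum_\tau\bar\psi(\tau)\cdot\bigl(\psi(\tau+\delta)-\psi(\tau)
+\delta(h-\mu)\psi(\tau)\bigr)
-\varepsilon\sum_{\tau,\tau'}v(\tau-\tau')\bar\psi(\tau)\cdot\psi(\tau'),\\
V&=\sum_xV_x,\qquad V_x=-\delta U\sum_\tau
(\bar\psi_{x\uparrow}\psi_{x\uparrow}\bar\psi_{x\downarrow}\psi_{x\downarrow})(\tau).
\end{align*}
Here $v(j\delta)=1/(j+1)$ for $0\le j<N$. The parameter $\varepsilon$ is needed
only in Section~\ref{sec:rp}, and is always small in terms of $\beta$ and $\delta$.
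The free covariance is given by
\[
\hat G^{\free}(\omega)=\bigl(D(\omega)+h-\mu-\varepsilon\delta^{-2}\hat v(\omega)
\bigr)^{-1},\qquad D(\omega)=\delta^{-1}(e^{-i\omega\delta}-1).
\]
Since $N$ is even, $\im D(\omega)\neq0$ at every Matsubara frequency.

The \emph{bare series} of a monomial $P$ in the fields is the sum of all Feynman
graphs with lines $G^{\free}$ and vertices $V_x$, $x\in\T$, in which every
component is attached to $P$.

\begin{lemma}\label{bare}
Fix $\beta$. Each graph in the bare series is absolutely summable over the
positions of its vertices. For $\varepsilon=0$ this holds uniformly as
$\delta\to0$, and the value of the graph tends to its continuous-time value.
\end{lemma}

\begin{proof}
The operator $G^{\free}(\tau)$ is a function of $h$ that is holomorphic near
$[-2,2]$. By Cauchy's formula,
$|G^{\free}(x,y;\tau)|\le C(\theta q^{-1/2})^{d(x,y)}$ for some $\theta<1$. For
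$\varepsilon=0$ and $1\le j\le N$ we have
\[
G^{\free}(j\delta)=(1-\delta(h-\mu))^{j-1}\bigl(1+(1-\delta(h-\mu))^N\bigr)^{-1}.
\]
In this case $C$ and $\theta$ are uniform in small $\delta$, and $G^{\free}$ tends
to the usual propagator, with the normal-ordering convention at equal times.

Let $P$ be supported in a ball $B$. Let $\ell$ be the number of edges outside $B$
in the subtree spanned by $B$ and the vertices of the graph. The number of lines
that cross such an edge is even and nonzero. The product of the lines is therefore
$O(\theta^{2\ell}q^{-\ell})$. Attaching the vertices one at a time, we see that the
number of placements with a given $\ell$ is at most $q^\ell$ times a polynomial in
$\ell$. The lemma follows by dominated convergence.
\end{proof}

\section{Single scale estimates}\label{sec:single}

Consider a finite Grassmann algebra, with generators (barred or unbarred) indexed
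by $X$. For $A=\sum_Ia_I\psi^I$, define the majorant
$|A|(\rho)=\sum_I|a_I|\rho^I$, a polynomial in commuting variables $\rho(X)\ge0$.
Then $|AB|\le|A||B|$ and $|\partial_XA|=\partial_X|A|$.

Let $\nu_C$ be the Gaussian integral with two-point function $C(X,Y)$. We call
$\gamma$ a \emph{determinant weight} for $C$ if
\[
\bigl|\det\bigl(\langle p_i,p_j'\rangle C(X_i,Y_j)\bigr)\bigr|
\le\prod_i\gamma(X_i)\gamma(Y_i)
\]
for all unbarred $X_i$, barred $Y_j$, and unit vectors $p_i,p'_j$. We will use
\cite[Theorem~1.3]{PS}: if
\begin{equation}\label{chron}
C(X,Y)=\langle f_X,g_Y\rangle+\one_{\tau(X)>\tau(Y)}\langle f'_X,g'_Y\rangle,
\end{equation}
where all the vectors have norm at most $\gamma_1$, then $2\gamma_1$ is a
determinant weight. Rescaling rows and columns extends this to a function
$\gamma_1(X)$.

\begin{lemma}\label{single}
Let $\gamma$ be a determinant weight for $C$, and let $W$ be even. Suppose that
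\[
\sum_Y|C(X,Y)|\,\partial_Y|W|(\rho+2\gamma)\le\gamma(X)\quad\text{for all }X.
\]
Then $\nu_C*e^W$ is invertible. For every $A$,
\[
\mathcal TA:=\frac{\nu_C*(Ae^W)}{\nu_C*e^W}=\sum_{p\ge0}A^{(p)},\qquad
\sum_{p\ge0}|A^{(p)}|(\rho)\le|A|(\rho+2\gamma),
\]
where $A^{(p)}$ is the term of degree $p$ in $W$.
\end{lemma}

\begin{proof}
Multiplying the odd part of $A$ by an extra generator, we may take $A$ to be even.
The element $p!A^{(p)}$ is the truncated expectation of $A,W,\dots,W$. The
Brydges--Battle--Federbush formula \cite[Theorem~3]{SW} writes it as a sum over
trees on $\{0,\dots,p\}$, with one copy of the fields for each factor. Each edge
$ij$ acts by $\pm\sum C(X,Y)\partial^i_X\partial^j_Y$. The result is convolved with
a Gaussian of covariance $M_{ij}C(X,Y)$, and averaged with respect to a probability
measure on positive semidefinite matrices $M$ with unit diagonal.

By the determinant bound, the convolution at most shifts the argument of the
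majorant by $\gamma$. Hence $p!\,|A^{(p)}|(\rho)$ is bounded by the same sum over
trees, with $|C|$ on the edges and with $|A|$, $|W|$ evaluated at $\rho+\gamma$.
Root the trees at $0$. By Taylor's formula, the trees of height at most $k$, summed
over $p$ with weight $1/p!$, contribute $|A|(\rho+\gamma+\sigma_k)$, where
\[
\sigma_0=0,\qquad
\sigma_{k+1}(X)=\sum_Y|C(X,Y)|\,\partial_Y|W|(\rho+\gamma+\sigma_k).
\]
The hypothesis gives $\sigma_k\le\gamma$ by induction, which proves the estimate.
For $A=W$ it shows that the series for the logarithmic derivative of
$z\mapsto\nu_C*e^{zW}$ converges on $|z|\le1$. This gives invertibility.
\end{proof}

We will also use the Earle--Hamilton theorem \cite{EH}. A holomorphic map of a ball
in a Banach space into a concentric smaller ball has a unique fixed point, and the
iterates converge to it. The fixed point depends holomorphically on parameters.

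\section{Convergence of the skeleton expansion}\label{sec:skel}

Let $G(d(x,y),\tau-\tau')$ be a radial, spin-independent covariance. Let
$\Lambda\subset\T$ be finite, and put $V_\Lambda=\sum_{x\in\Lambda}V_x$. There is a
unique formal series in $U$ without constant term,
\[
Q=\delta^2\sum\bar\psi_{xs}(\tau)\Sigma_\Lambda(x,y;\tau-\tau')\psi_{ys}(\tau'),
\]
such that $\log\nu_G*e^{V_\Lambda+Q}$ has no quadratic part. The kernel
$\Sigma_\Lambda$ is the sum of the skeleton self-energy graphs with lines $G$ and
vertices in $\Lambda$ \cite{LW}. These are the one-line irreducible graphs with no
self-energy insertion.

A cut of such a graph that separates its two external legs is crossed by an odd
number of lines, and this number is not one. Any other cut is crossed by an even
number, which is neither zero nor two. By Menger's theorem,
\begin{equation}\label{three}
\text{any two vertices of a skeleton graph are joined by three edge-disjoint paths.}
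\end{equation}
We also define the formal series
\[
E_\Lambda(P)=\frac{\int Pe^{V_\Lambda+Q}\,d\nu_G}{\int e^{V_\Lambda+Q}\,d\nu_G}.
\]
It is the sum of the graphs attached to $P$ that have no self-energy insertion. Its
two-point function is $G$.

Fix an even $\chi\in C_0^\infty(-\frac12,\frac12)$ with $\chi=1$ on
$[-\frac14,\frac14]$. Let $u$ be the antiperiodic function equal to
$\chi(2\tau)\one_{\tau>0}$ on $(-\beta/2,\beta/2]$. We consider covariances given as
finite sums
\begin{equation}\label{pieces}
G(d,\tau)=a\,u(\tau)\one_{d=0}+\sum_{k\ge0}G_k(d,\tau),\qquad
G_k(d,\tau)=0\ \text{ for }|\tau|>q^k .
\end{equation}
Set
\[
\lambda=q^{-3/10},\qquad\kappa=q^{-1/3}.
\]
We call $G$ \emph{admissible} if $|a|\le K$ and
$\norm{G_k(d,\cdot)}_F\le K\lambda^{2k}\kappa^d$. Constants in this section may
depend on $K$.

Choose an end of $\T$. Let $x^{(i)}$ be the $i$th ancestor of $x$ in the direction
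of this end. Let $\hgt$ be the height function with $\hgt x^{(1)}=\hgt x+1$ and
$\min_\Lambda\hgt=0$. For a generator $X$ at the site $x$, put
\[
\lambda_n(X)=\lambda^{n-\hgt x}.
\]

\begin{lemma}\label{decomp}
If $G$ is admissible, then $G=\sum_{n\ge0}C_n$ on $\Lambda$, where $C_n$ involves
only sites of height at most $n$. There are constants $\gamma_0$ and $\alpha$ such
that $\gamma_0\lambda_n$ is a determinant weight for $C_n$ and
\begin{equation}\label{schur}
\delta\sum_Y|C_n(X,Y)|\,\lambda_n(Y)^{5/2}\le\alpha\lambda_n(X).
\end{equation}
\end{lemma}

\begin{proof}
Put $b_k(d,\tau)=G_k(d,\tau)-G_k(d+2,\tau)$ and
\[
C_n(x,y;\tau)=a\,u(\tau)\one_{x=y,\ \hgt x=n}
+\sum_{\substack{k,i,j\ge0\\ \hgt x+i+k=n}}b_k(i+j,\tau)\,\one_{x^{(i)}=y^{(j)}} .
\]
The sum over common ancestors telescopes, so $\sum_nC_n=G$. Every nonzero term also
satisfies $\hgt y+j+k=n$, so $C_n$ is symmetric in $x$ and $y$.

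For $\tau,\tau'\in[0,\beta)$ we have
\[
u(\tau-\tau')=\one_{\tau>\tau'}\chi(2(\tau-\tau'))-\chi(2(\tau+\beta-\tau')).
\]
Since $\hat\chi$ is integrable, the first term of $C_n$ has the form \eqref{chron}
with bounded vectors. It is supported where $\lambda_n=1$.

By Fourier expansion,
$b_k(d,\tau-\tau')=\langle f^{k,d}_\tau,g^{k,d}_{\tau'}\rangle$, with squared norms
at most $2K\lambda^{2k}\kappa^d$. Fix $t\in(\kappa/\lambda,1)$, and let $e_x$ be the
standard basis of $\ell^2(\T)$. The second term of $C_n(x,y;\tau-\tau')$ is the
inner product of
\[
\bigoplus_{\hgt x+i+k=n}\Bigl(\frac t{\sqrt\kappa}\Bigr)^{j-i}
e_{x^{(i)}}\otimes f^{k,i+j}_\tau\qquad\text{and}\qquad
\bigoplus_{\hgt y+j+k=n}\Bigl(\frac t{\sqrt\kappa}\Bigr)^{i-j}
e_{y^{(j)}}\otimes g^{k,i+j}_{\tau'},
\]
where both direct sums are indexed by $(k,i,j)$. The first vector has squared norm
at most
\[
2K\sum_{i+k=n-\hgt x}\lambda^{2k}(\kappa/t)^{2i}\sum_jt^{2j}\le C\lambda_n(X)^2,
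\]
and the second is bounded in the same way. This gives the determinant weight.

The support condition gives $\norm{b_k(d,\cdot)}_1\le Cq^{2k/5}\kappa^d$. There are
$q^j$ sites $y$ with a given $y^{(j)}$, and for these $\lambda_n(Y)=\lambda^{k+j}$.
The left side of \eqref{schur} is thus at most
\[
C\sum_{i+k=n-\hgt x}\kappa^i\bigl(q^{2/5}\lambda^{5/2}\bigr)^k
\sum_j\bigl(q\kappa\lambda^{5/2}\bigr)^j .
\]
Now $q\kappa\lambda^{5/2}=q^{-1/12}<1$, while $\kappa$ and
$q^{2/5}\lambda^{5/2}=q^{-7/20}$ are both smaller than $\lambda$.
\end{proof}

\begin{proposition}\label{finite}
There is $U_1>0$, independent of $\Lambda$, $\beta$ and $\delta$, such that the
series $\Sigma_\Lambda$ and $E_\Lambda(P)$ converge for admissible $G$ and
$|U|\le U_1$. We have
\begin{equation}\label{pinned}
\sum_{y\in\Lambda}\lambda^{-\hgt y}\norm{\Sigma_\Lambda(x,y;\cdot)}_1
\le C|U|\lambda^{-\frac52\hgt x}.
\end{equation}
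If $P$ is a monomial whose sites have heights differing by at most $b$, then
\begin{equation}\label{obs}
|E_\Lambda(P)|\le(C\lambda^{-b})^{\deg P}.
\end{equation}
\end{proposition}

\begin{proof}
We first replace $G$ by $C_0+\dots+C_{n_1}$, with $n_1\ge\max_\Lambda\hgt$. Choose
$B>2\gamma_0$ so large that
\[
c_2:=\frac B{B-2\gamma_0}\quad\text{satisfies}\quad
c_1:=(c_2\lambda)^3\lambda^{-5/2}<1 .
\]
Put $\rho_n=B\lambda_n$ and $\rho_n'=(B-2\gamma_0)\lambda_n$. Then
$\rho_{n+1}=c_2\lambda\rho'_n\le\rho'_n$. For even $W$, modulo constants, define
\[
\norm W_n=\max_X\frac{\partial_X|W|(\rho_n)}{\delta\lambda_n(X)^{5/2}},
\]
and define $\norm W_n'$ in the same way with $\rho_n'$ in place of $\rho_n$. Let
$\Pi_2$ and $\Pi_4$ be the projections onto degree two and degree at least four.
Homogeneity gives
\begin{equation}\label{scaling}
\norm{\Pi_4W}_{n+1}\le c_1\norm W'_n,\qquad
\norm{\Pi_2W}_n=c_2\norm{\Pi_2W}'_n=\lambda^{3/2}\norm{\Pi_2W}_{n+1}.
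\end{equation}

By \eqref{schur}, Lemma~\ref{single} applies to $C_n$ with $\rho=\rho'_n$ whenever
$\norm W_n\le r_1:=\gamma_0/\alpha$. Let $W^+=\log\nu_{C_n}*e^W$, so that
$\partial_XW^+=\mathcal T\partial_XW$. Applying the lemma to $r_1W/\norm W_n$ and
comparing degrees in $W$, we obtain
\[
\norm{W^+-\nu_{C_n}*W}'_n\le\norm W_n^2/r_1 .
\]
Write $W=Q+R$ with $Q=\Pi_2W$. Then $\nu_{C_n}*Q=Q$ modulo constants, and
$\norm{\nu_{C_n}*R}'_n\le\norm R_n$. Hence
\begin{equation}\label{step}
\begin{split}
\norm{\Pi_4W^+}_{n+1}&\le c_1\bigl(\norm R_n+\norm W_n^2/r_1\bigr),\\
\norm{\Pi_2W^+-Q}_n&\le c_2\bigl(\norm R_n+\norm W_n^2/r_1\bigr).
\end{split}
\end{equation}

Let $V_{(n)}$ be the sum of the $V_x$ over $x\in\Lambda$ of height $n$. Then
$\norm{V_{(n)}}_n\le B^3|U|$. On sequences $W_n=Q_n+R_n$, $0\le n\le n_1$, consider
the holomorphic map
\[
\tilde R_0=V_{(0)},\qquad\tilde R_{n+1}=\Pi_4W_n^++V_{(n+1)},\qquad
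\tilde Q_n=-\sum_{j=n}^{n_1}(\Pi_2W_j^+-Q_j).
\]
With $c_3=c_2/(1-\lambda^{3/2})$, its domain is the ball
\[
\max_n\norm{R_n}_n<r,\qquad\max_n\norm{Q_n}_n<2c_3r .
\]
Choose $r$ so small that $\norm{W_n}_n\le r_1$ and
$\norm{W_n}_n^2/r_1\le(1-c_1)r/4$ on this ball. If $B^3|U|\le(1-c_1)r/4$, then
\eqref{scaling} and \eqref{step} give
\[
\norm{\tilde R_n}_n\le\tfrac12(1+c_1)r,\qquad
\norm{\tilde Q_n}_n\le\tfrac54c_3r .
\]
So there is a fixed point, holomorphic in $U$ and zero at $U=0$. It satisfies
\[
W_{n+1}=W_n^++V_{(n+1)}\quad(n<n_1),\qquad\Pi_2W_{n_1}^+=0 .
\]

The factor $e^{V_{(n)}}$ commutes with convolution by $\nu_{C_j}$ for $j<n$. Hence
$W_{n_1}^+$ is the effective action obtained from $V_\Lambda+Q_0$ by integrating
the whole covariance. By uniqueness, the Taylor series of $Q_0$ is the formal
series $Q$. The bound $\norm{Q_0}_0\le2c_3r$ and the Schwarz lemma give
\eqref{pinned}.

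Next put $P_0=P$ and $P_{n+1}=\mathcal T_nP_n$, where $\mathcal T_n$ is defined by
$C_n$ and $W_n$. Then $E_\Lambda(P)$ is the constant term of $P_{n_1+1}$. We have
$P_n=P$ until $n$ reaches the lowest height occurring in $P$. Lemma~\ref{single}
gives $|P_{n+1}|(\rho_{n+1})\le|P_n|(\rho_n)$ from then on. This proves
\eqref{obs}.

Each Taylor coefficient is a polynomial in the covariance, and the bounds do not
depend on $n_1$. Vitali's theorem lets us send $n_1\to\infty$.
\end{proof}

The bound \eqref{pinned} deteriorates with the size of $\Lambda$. We remove this
loss, and gain decay in time, by using \eqref{three}. Call $G$ \emph{regular} if
\eqref{pieces} holds with $a=1$ and
\[
\norm{G_k(d,\cdot)}_F\le Kq^{-k}q^{-49d/100}.
\]
Let $\mathcal S$ be the Banach space of radial kernels with norm
\[
\norm\Sigma_{\mathcal S}=\sup_dq^{7d/10}\,
\bigl\lVert(1+|\tau|)^{11/10}\Sigma(d,\tau)\bigr\rVert_1 .
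\]

\begin{proposition}\label{infinite}
For regular $G$ and $|U|\le U_1$, the skeleton series on the whole tree converge.
Their sums $\Sigma[G]$ and $E[G](P)$ are holomorphic in $U$ and $G$, and invariant
under $\Aut(\T)$. The bound \eqref{obs} holds for $E[G]$, and
\[
\norm{\Sigma[G]}_{\mathcal S}\le C|U| .
\]
For polynomials $P,P'$ and $g\in\Aut(\T)$,
\[
|E[G](P\,gP')-E[G](P)E[G](P')|\le C_{P,P'}\,q^{-d(o,go)/7},
\]
where $C_{P,P'}$ depends only on the coefficients, degrees and spatial supports.
\end{proposition}

\begin{proof}
Define
\[
G^{z,w}(d,\tau)=z\,u(\tau)\one_{d=0}+\sum_kz^{k+1}w^dG_k(d,\tau).
\]
For $|z|\le q^{2/5}$ and $|w|\le q^{47/300}$, this covariance is admissible with
constant $q^{2/5}\max(K,1)$. Let $\Sigma^{M,L}$ be the coefficient of $z^Mw^L$ in
the skeleton series.

In a graph that contributes to $\Sigma^{M,L}(x,\cdot)$, the lines have total length
$L$. By \eqref{three}, all vertices lie in the ball $\Lambda$ of radius
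$R=\lfloor L/3\rfloor$ about $x$. So $\Sigma^{M,L}(x,\cdot)$ can be computed in this
ball, it is radial, and it vanishes for $d>R$. Along any path of the graph, the
elapsed time is at most $\sum q^{k_\ell+1}\le\prod q^{k_\ell+1}$, where $k_\ell$ is
the scale of the line $\ell$ and $u$ has scale $0$. Using \eqref{three} again,
\begin{equation}\label{support}
\Sigma^{M,L}(d,\tau)=0\quad\text{for }|\tau|>q^{M/3}.
\end{equation}

In the ball $\Lambda$ we have $\hgt x=R$. Restrict the sum in \eqref{pinned} to the
$q^d$ descendants of $x$ at distance $d$, and apply Cauchy's estimate in $z$ and
$w$. This gives
\begin{equation}\label{ML}
\begin{split}
\norm{\Sigma^{M,L}(d,\cdot)}_1
&\le C|U|(q\lambda)^{-d}\lambda^{-3R/2}q^{-2M/5}q^{-47L/300}\\
&\le C|U|\,q^{-7d/10}q^{-2M/5}q^{-L/150}.
\end{split}
\end{equation}
Since $11/30<2/5$, the sum over $M$ and $L$ converges in $\mathcal S$.

The coefficient of $w^L$ in $E_\Lambda(P)$ is independent of $\Lambda$ once
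$\Lambda$ contains the $L$-neighborhood of the support of $P$. Together with
\eqref{obs}, this gives convergence as $\Lambda\uparrow\T$. All limits are uniform,
so they are holomorphic.

For the last estimate, choose the end so that the heights of $o$ and $go$ differ by
at most one. By \eqref{obs}, the difference to be estimated is bounded for
$|w|\le q^{47/300}$, uniformly in $g$. It is a sum of graphs that connect $P$ to
$gP'$, so it vanishes at $w=0$ to order at least $d(o,go)-C$. Apply the Schwarz
lemma, noting that $47/300>1/7$.
\end{proof}

\section{The Dyson equation}\label{sec:dyson}

For $\Sigma\in\mathcal S$ and real $\omega$, define
\[
\Sigma(\omega,E)=\sum_ds_d\varphi_E(d)\,\delta\!\!\sum_{-\beta/2<\tau\le\beta/2}\!\!
e^{i\omega\tau}\Sigma(d,\tau),\qquad
\Delta(\omega,E)=D(\omega)+E-\mu+\Sigma(\omega,E).
\]
By \eqref{spherical}, $\Sigma(\omega,E)$ is holomorphic in $E$ on
$\mathcal E_{1/10}$, and its $C^{1,1/10}$ norm in $\omega$ is at most
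$C\norm\Sigma_{\mathcal S}$.

Fix a smooth arc $\Gamma_+\subset\mathcal E_{1/200}$ from $-2$ to $2$ whose interior
lies in the open lower half-plane. Let $\Gamma_-$ be its complex conjugate.
Continuing the density of $m$ analytically, we define $G_\Sigma$ by
\begin{equation}\label{contour}
\hat G_\Sigma(d,\omega)=\int_{\Gamma_{\sgn\omega}}
\frac{\varphi_E(d)}{\Delta(\omega,E)}\,dm(E).
\end{equation}

\begin{lemma}\label{regular}
There are $r_0$ and $K$, depending on $q$ and $\mu$, such that $G_\Sigma$ is regular
for $\norm\Sigma_{\mathcal S}<r_0$ and $\delta<r_0$. Its pieces $G_k$ depend
holomorphically on $\Sigma$.
\end{lemma}

\begin{proof}
We have $|D(\omega)|\ge2|\omega|/\pi$ for $|\omega|\le\pi/\delta$, and
$D(\omega)=-i\omega+O(\delta\omega^2)$. The arcs stay away from $\mu$. So for small
$r_0$,
\[
|\Delta(\omega,E)|\ge c(1+|\omega|),\qquad
E\in\Gamma_{\sgn\omega},\quad0<|\omega|\le\pi/\delta .
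\]
Two summations by parts give $\hat u=1/D+O(\omega^{-2})$ for $|\omega|\ge1$. Also
$\int\varphi_E(d)\,dm=\one_{d=0}$. With \eqref{spherical}, and writing
$G=G_\Sigma$, we obtain
\begin{equation}\label{symbol}
|\hat G(d,\omega)-\hat u(\omega)\one_{d=0}|+|\partial_\omega\hat G(d,\omega)|
\le Cq^{-49d/100}(1+|\omega|)^{-2},\qquad\omega\ne0 .
\end{equation}
In particular $\hat G(d,\cdot)$ has total variation at most $Cq^{-49d/100}$ on the
cyclically ordered set of Matsubara frequencies.

Let $\chi_k$ be the $\beta$-periodic extension of $\chi(q^{-k}\tau)$ if
$q^k\le\beta$, and let $\chi_k=1$ otherwise. Put
\[
G_0=\chi_0(G-u\one_{d=0}),\qquad G_k=(\chi_k-\chi_{k-1})G\quad(k\ge1).
\]
Then \eqref{pieces} holds with $a=1$, and \eqref{symbol} bounds $G_0$.

For $k\ge1$ write $\chi_k-\chi_{k-1}=\sum_\eta a_\eta e^{-i\eta\tau}$, with
$\eta\in2\pi\mathbb Z/\beta$. Then $\sum a_\eta=0$ and
$\sum|\eta a_\eta|\le Cq^{-k}$. Therefore
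\[
\norm{G_k(d,\cdot)}_F\le\sum_\eta|a_\eta|\,\beta^{-1}\sum_\omega
|\hat G(d,\omega-\eta)-\hat G(d,\omega)|\le Cq^{-k}q^{-49d/100}.\qedhere
\]
\end{proof}

By Proposition~\ref{infinite} and Lemma~\ref{regular}, there is
$U_0=U_0(q,\mu)>0$ such that for $|U|<U_0$ and small $\varepsilon$, the map
\[
\Sigma\longmapsto\Sigma[G_\Sigma]-\varepsilon\delta^{-2}v\,\one_{d=0}
\]
sends the ball of radius $r_0$ into the ball of radius $r_0/2$. Its fixed point is
holomorphic in $(U,\varepsilon)$. It is real for real parameters, since the map then
preserves real kernels. From now on $\Sigma$ denotes this fixed point, and we put
\[
G=G_\Sigma,\qquad\E(P)=E[G](P).
\]

\begin{lemma}\label{taylor}
The Taylor series of $\E(P)$ at $U=0$ is the bare series of $P$.
\end{lemma}

\begin{proof}
Let $U$ and $\varepsilon$ be small in terms of $\beta$ and $\delta$. At a Matsubara
frequency, $\im D(\omega)$ is nonzero and has the sign of $-\omega$. So
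$\Delta(\omega,\cdot)$ has no zero between $\Gamma_{\sgn\omega}$ and $[-2,2]$.
Moving the contour in \eqref{contour} and using \eqref{inversion}, we get the Dyson
equation
\[
G=G^{\free}-G^{\free}\,\Sigma[G]\,G .
\]
Substituting this equation repeatedly into the skeleton graphs produces every bare
graph exactly once. At each order in $U$, the rearrangement is justified by
Lemma~\ref{bare}.
\end{proof}

\section{Reflection positivity}\label{sec:rp}

Write $\psi_k=\psi(k\delta)$ for $1\le k\le N$. Let $\Theta$ be the antilinear,
order-reversing involution that exchanges $\psi_k$ and $\bar\psi_{N+1-k}$ at each
site. Let $\mathcal A_+$ be the algebra generated by the fields with $k\le N/2$.

\begin{proposition}\label{rp}
For $\varepsilon=0$, real $U$ with $|U|<U_0$, and $a\in\mathcal A_+$, we have
$\E(\Theta(a)a)\ge0$.
\end{proposition}

\begin{proof}
By continuity it suffices to treat small $\varepsilon>0$. In this proof $\beta$,
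$\delta$ and $\varepsilon$ are fixed.

\emph{The positive cone.} On a finite set of sites, every even element has a unique
expansion $Y=\sum Y_{IJ}\Theta(\psi^I)\psi^J$, where $\psi^I$ runs over the
monomials of $\mathcal A_+$. Write $Y\ge0$ or $Y>0$ if the matrix $(Y_{IJ})$ is
positive semidefinite or positive definite. Thus $Y\ge0$ means that
$Y=\sum\Theta(a_j)a_j$, with each $a_j$ even or odd, and $Y>0$ means in addition
that the $a_j$ span $\mathcal A_+$. For such elements,
\[
\Theta(a)a\,\Theta(b)b=\Theta(ab)ab .
\]
So the cone is closed under products. If $Y>0$, $Y'\ge0$, and the constant term
$Y'(0)$ is nonzero, then $YY'>0$, because $Y'$ contains a term $\Theta(b)b$ with $b$
invertible. We normalize the Berezin integral so that
$\int\Theta(a)a=|\int_+a|^2$, where $\int_+a$ is the top coefficient of $a$.

The weight $e^{-S+V}$ is a product of site factors $\mathsf a_U(\psi_x)$ and edge
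factors
\[
\mathsf k(\psi,\eta)=\exp\Bigl(-\delta q^{-1/2}\sum_k
(\bar\psi_k\cdot\eta_k+\bar\eta_k\cdot\psi_k)\Bigr)
=\Theta(\mathsf k_+)\mathsf k_+,
\]
where $\mathsf k_+$ contains the terms with $k\le N/2$. For real $U$ we have
$\mathsf a_U=\Theta(\mathsf a_+)\mathsf a_+e^J$, with $\mathsf a_+$ even and
invertible. The terms that couple the two halves are
\[
J=\Theta(\psi_1)\cdot\psi_1+\Theta(\bar\psi_{N/2})\cdot\bar\psi_{N/2}
+\varepsilon\sum_{k,l\le N/2}\Bigl(\frac{\Theta(\psi_k)\cdot\psi_l}{N+2-k-l}
+\frac{\Theta(\bar\psi_k)\cdot\bar\psi_l}{k+l}\Bigr).
\]
The two Cauchy matrices in this formula are positive definite. Hence
$J=\sum\Theta(e_j)e_j$ for some basis $(e_j)$ of the linear span of the generators
of $\mathcal A_+$ at the site. It follows that $e^J>0$ and $\mathsf a_U>0$.

On the one-site algebra, define
\[
\Phi_U(Y)(\eta)=\int\mathsf a_U(\psi)Y(\psi)^q\,\mathsf k(\psi,\eta)\,d\psi,\qquad
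\Psi_U(Y)=\frac{\Phi_U(Y)}{\Phi_U(Y)(0)} .
\]
The map $a\mapsto\int_+a\,\mathsf k_+\,d\psi$ is a Grassmann Fourier transform, so it
is bijective and preserves parity. Consequently, for real $U$,
\begin{equation}\label{improve}
Y\ge0,\quad Y(0)=1\qquad\Longrightarrow\qquad\Psi_U(Y)>0 .
\end{equation}
Moreover $\Psi_U$ is bounded on this set of $Y$, locally uniformly in $U$. Indeed,
since $\mathsf a_U>0$, the linear functional $Y'\mapsto\int\mathsf a_UY'$ is positive
on every nonzero $Y'\ge0$. By compactness,
\[
\Phi_U(Y)(0)\ge c\norm{Y^q},\qquad\text{while}\quad
\norm{\Phi_U(Y)}\le C\norm{Y^q}.
\]

\emph{The cavity equation.} Let $B_r$ be the ball of radius $r$ about $o$. Let
$\mathcal W_r[Y]$ be the product of the site and edge factors in $B_r$, times a
factor $Y(\psi_x)$ for each edge that leaves $B_r$ at $x$.

The elements $\Psi_0^n(1)$ are Gaussian. Their kernels are multiples of the diagonal
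resolvent entries at the roots of finite trees, at nonreal energies. They therefore
converge to a fixed point $Y_0$ of $\Psi_0$, and $Y_0>0$ by \eqref{improve}. For
$U=0$, the weight $\mathcal W_R[Y_0]$ has covariance $G^{\free}$ on $B_R$. Now keep
the interaction in $B_R$ only, and integrate out $B_R\setminus B_r$. For $P$
supported in $B_r$, the expectation of $P$ becomes
\begin{equation}\label{cavity}
\int P\,\mathcal W_r[Y]\Big/\int\mathcal W_r[Y]
\end{equation}
with $Y=\Psi_U^{R-r}(Y_0)$. By Lemmas~\ref{bare} and~\ref{taylor}, its Taylor
coefficients tend to those of $\E(P)$ as $R\to\infty$.

Define the one-site element $\mathcal M_U$ by $\E(P)=\int P\mathcal M_U$ for all $P$
supported at $o$. It is holomorphic for $|U|<U_0$, and $\mathcal M_0(0)\ne0$. Put
\[
Y_U=\Bigl(\frac{\mathcal M_U}{\mathcal M_U(0)\,\mathsf a_U}\Bigr)^{1/(q+1)},
\]
taking the root with constant term one. It is holomorphic where
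$\mathcal M_U(0)\ne0$. Since $\mathcal W_0[Y]=\mathsf a_UY^{q+1}$, the case $r=0$ of
\eqref{cavity} shows that $\Psi_U^R(Y_0)\to Y_U$ coefficient by coefficient. Hence
\begin{equation}\label{identities}
\begin{gathered}
\Phi_U(Y_U)=\Phi_U(Y_U)(0)\,Y_U,\qquad
\mathcal M_U(0)\int\mathsf a_UY_U^{q+1}=1,\\
\E(P)\int\mathcal W_r[Y_U]=\int P\,\mathcal W_r[Y_U],\qquad
\Theta Y_U=Y_{\bar U}.
\end{gathered}
\end{equation}
These hold first as power series, and then throughout the disc wherever
$\mathcal M_U(0)\neq0$.

\emph{Continuation in $U$.} Let $\mathcal I$ be the set of $U\in(-U_0,U_0)$ for which
$\mathcal M_U(0)\ne0$ and $Y_U>0$. It contains $0$. It is open, because the matrix of
$Y_U$ is Hermitian for real $U$.

Suppose that $U_j\in\mathcal I$ and $U_j\to U\in(-U_0,U_0)$. The elements
$Y_{U_j}=\Psi_{U_j}(Y_{U_j})$ are bounded. The second identity in
\eqref{identities} then gives $\mathcal M_U(0)\ne0$. So $Y_U=\lim Y_{U_j}\ge0$, and
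$Y_U=\Psi_U(Y_U)>0$ by \eqref{improve}. Thus $\mathcal I$ is also closed, and it is
the whole interval.

It follows that $\mathcal W_r[Y_U]>0$ for every $r$. The third identity in
\eqref{identities} now gives $\E(\Theta(a)a)\ge0$ when $a$ is even or odd. The
general case follows because $\E$ vanishes on odd elements.
\end{proof}

\section{Equilibrium states: positive temperature case}\label{sec:posT}

From now on $\varepsilon=0$. For a local operator $A$, let $A(\tau)$ be its
normal-ordered symbol in the fields at time $\tau$. For $0<\tau<\beta$, define
\[
\varrho(A)=\lim_{\delta\to0}\E(A(0)),\qquad
F_{A,B}(\tau)=\lim_{\delta\to0}\E\bigl(A(\tau_\delta)B(0)\bigr),
\]
where $\tau_\delta\in\delta\mathbb Z$ tends to $\tau$. By \eqref{obs}, the functions
on the right are bounded for $|U|<U_0$, uniformly in $\beta$, $\delta$ and $\tau$.
Their Taylor coefficients converge by Lemmas~\ref{bare} and~\ref{taylor}. Vitali's
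theorem shows that the limits exist and are holomorphic.

\begin{proof}[Proof of Theorem~\ref{thm1} for $\beta<\infty$]
Let $H'$ be the Hamiltonian with hopping in $B_{R'}$ and interaction in $B_R$. By
Lemma~\ref{bare}, the Taylor coefficients of $F_{A,B}(\tau)$ are the limits of those
of
\[
\operatorname{Tr}\bigl(e^{-(\beta-\tau)H'}Ae^{-\tau H'}B\bigr)\big/
\operatorname{Tr}e^{-\beta H'}
\]
as $R'\to\infty$ and then $R\to\infty$. The same holds for $\varrho(A)$. This gives
(2) and the symmetries in (1). It also gives
\begin{equation}\label{eom}
F_{A,B}(\tau)=\varrho(AB)+\int_0^\tau F_{[H,A],B},\qquad
\varrho(BA)=\varrho(AB)+\int_0^\beta F_{[H,A],B},
\end{equation}
first order by order, and then for $|U|<U_0$. Thus $F_{A,B}$ is smooth on
$[0,\beta]$, and $\varrho([H,A])=0$.

Let $U$ be real and put $F=F_{A^*,A}$. We have
$\Theta A(\tau)=A^*(\beta+\delta-\tau)$. So Proposition~\ref{rp} shows that the
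kernel $F(\beta-\tau-\tau')$ is positive semidefinite on $[0,\beta/2]$. In
particular $\varrho(A^*A)=F(0)\ge0$, and $\varrho$ is a state. Also $F$ is either
zero, or positive and log-convex. In the second case
\[
\beta F'(0)\le F(0)\log\bigl(F(\beta)/F(0)\bigr).
\]
By \eqref{eom}, in either case
\[
\beta\varrho(A^*[H,A])\ge\varrho(A^*A)\log\frac{\varrho(A^*A)}{\varrho(AA^*)} .
\]
Local operators form a core for the generator of the dynamics. This energy-entropy
inequality is therefore equivalent to the KMS condition
\cite[Theorem~5.3.15]{BR}. Finally, (3) follows from Proposition~\ref{infinite}.
\end{proof}

\begin{lemma}\label{matsubara}
At positive Matsubara frequencies, the Green function \eqref{green} of
$\varrho_{\beta,U}$ equals $\lim_{\delta\to0}\hat G(d(x,y),\omega)$.
\end{lemma}

\begin{proof}
By Widder's theorem on positive semidefinite kernels $F(\tau+\tau')$ \cite{Wi}, we
have $F_{A^*,A}(\tau)=\int e^{-\tau E}d\sigma(E)$ for a positive measure $\sigma$.
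By \eqref{eom}, its moments are $\varrho(A^*\operatorname{ad}_H^kA)$. These are also
the moments of the spectral measure of the vector defined by $A$ in the GNS
representation. Since $\norm{\operatorname{ad}_H^kA}\le C_A^{k+1}k!$, the moment
problem is determinate, and the two measures coincide.

Take $A$ linear in the creation operators. The KMS condition gives
\[
\varrho(\{A^*(t),A\})=\int e^{-itE}(1+e^{-\beta E})\,d\sigma(E).
\]
Hence both $\int_0^\beta e^{i\omega\tau}F_{A^*,A}(\tau)\,d\tau$ and the
corresponding expression \eqref{green} equal
$\int(1+e^{-\beta E})(E-i\omega)^{-1}d\sigma$. Polarize, and recall that the
two-point function of $\E$ is $G$.
\end{proof}

\section{The Fermi liquid: zero temperature case}\label{sec:zeroT}

By Montel's theorem there is a sequence $\beta_j\to\infty$ along which
$\varrho_{\beta_j,U}(A)$ converges for every local $A$, locally uniformly in
$|U|<U_0$. For real $U$ the limit $\varrho=\varrho_{\infty,U}$ is a state, and it is
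a ground state by \cite[Proposition~5.3.23]{BR}. The remaining properties pass to
the limit. This completes the proof of Theorem~\ref{thm1}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose $\delta_j\to0$ so fast that the errors in the limits of
Section~\ref{sec:posT} tend to zero, locally uniformly in $U$, for the equal-time
two-point function and for the Green function at bounded Matsubara frequencies. By
the theorems of Arzel\`a--Ascoli and Montel, we may pass to a subsequence on which
$\Sigma(\omega,E)$ converges, locally in $C^1$ with respect to $\omega$ and locally
uniformly in $E$ and $U$. We use the same letter for the limit, and now put
\[
\Delta(\omega,E)=E-\mu-i\omega+\Sigma(\omega,E).
\]
The limit has $C^{1,1/10}$ norm $O(U)$. Its first Taylor coefficient in $U$ comes
from the one-vertex graph, and is independent of $\omega$ and $E$. After decreasing
$U_0$, we therefore have $\partial_\omega\Sigma=O(U^2)$.

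Let $U$ be real. The expression \eqref{green} is weak-$*$ continuous in the state,
locally uniformly in $\omega>0$. By Lemma~\ref{matsubara}, $\mathcal G$ is given by
\eqref{contour} with the limiting $\Delta$. Since the kernels are real,
$\Sigma(-\omega,\bar E)=\overline{\Sigma(\omega,E)}$. For real $E$ it follows that
$\Sigma(0,E)$ and $i\partial_\omega\Sigma(0,E)$ are real. Comparing
$\Sigma(\omega,E)$ with $\Sigma(0,\re E)$, we find
\[
\im\Delta(\omega,E)\le-\tfrac12(\omega+|\im E|)
\]
for $\omega>0$ and $E$ between $\Gamma_+$ and $[-2,2]$. We may thus move the contour
to $[-2,2]$, which gives $\mathcal G(\omega)=\Delta(\omega,h)^{-1}$.

The real function $e(E)=\Delta(0,E)$ has derivative $1+O(U)$. It therefore has a
unique zero $E_F=\mu+O(U)$ in $[-2,2]$, and
\begin{equation}\label{lower}
|\Delta(\omega,E)|\ge c(|\omega|+|E-E_F|),\qquad E\in[-2,2].
\end{equation}

In discrete time $u(0)=0$, so
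\[
-\E(\bar\psi_{ys}(0)\psi_{xs}(0))=G(d,0)
=\beta^{-1}\sum_\omega\bigl(\hat G(d,\omega)-\hat u(\omega)\one_{d=0}\bigr).
\]
By \eqref{symbol} we may pass to the limit. The symmetric inverse Fourier integral
of $\chi(2\tau)\one_{\tau>0}$ at $\tau=0$ is $\frac12$. Using \eqref{lower} and
$\re\Delta^{-1}=O(\omega^{-2})$ to change the order of integration, we obtain
$\varrho(c^*_{ys}c_{xs})=n(h)(x,y)$ with
\begin{equation}\label{occupation}
n(E)=\frac12-\frac1\pi\int_0^\infty\re\frac1{\Delta(\omega,E)}\,d\omega .
\end{equation}

Put $Z(E)=(1+i\partial_\omega\Sigma(0,E))^{-1}$ and
$\Delta_0=e(E)-i\omega/Z(E)$. Then $\Delta-\Delta_0=O(|\omega|^{11/10})$. By
\eqref{lower}, the function $\re(\Delta^{-1}-\Delta_0^{-1})$ is $O(\omega^{-9/10})$
for $0<\omega\le1$ and $O(\omega^{-2})$ for $\omega\ge1$, uniformly in $E$. Its
integral over $\omega$ is thus continuous in $E$. On the other hand,
\[
\frac1\pi\int_0^\infty\re\frac1{\Delta_0}\,d\omega=\frac12Z(E)\sgn(E-E_F).
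\]
So $n$ is continuous apart from a jump of size $Z(E_F)=1+O(U^2)$ at $E_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We follow the argument of Luttinger and Ward \cite{LW}, using the bounds of
Section~\ref{sec:skel} to justify it. At finite $\beta$ and $\delta$, set
\[
I(z)=\sum_ds_d\,\delta\!\!\sum_{-\beta/2<\tau\le\beta/2}\!\!
\tau\,G^{z,1}(d,\tau)\,\Sigma[G^{z,1}](d,-\tau).
\]
By \eqref{support} and \eqref{ML}, this is bounded for $|z|\le q^{1/20}$, uniformly
in $\beta$ and $\delta$, because $\frac1{20}+\frac13<\frac25$.

Closing a skeleton self-energy graph by one line gives a skeleton vacuum graph with
a marked line. In $I(z)$ this line carries the additional factor $\tau_\ell$, its
time difference, and one of its ends is fixed at $(o,0)$. The group $\Aut(\T)$ is
unimodular, so the sum over positions does not depend on which vertex is fixed.
Summing over the marked line, we see that $I(z)$ is a sum of vacuum graphs, each
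multiplied by $\sum_\ell\tau_\ell$.

Every vertex has two incoming and two outgoing lines, so
$\sum_\ell\tau_\ell\in\beta\mathbb Z$. In the coefficient of $z^M$ we have
$\sum_\ell|\tau_\ell|\le q^M$. This coefficient therefore vanishes if $q^M<\beta$.
The Schwarz lemma gives $I(1)=O(\beta^{-1/20})$.

Let $\eta=2\pi/\beta$. For $|\tau|\le\beta/2$ we have
$|\beta(e^{i\eta\tau}-1)-2\pi i\tau|\le C|\tau|^{11/10}\beta^{-1/10}$. Parseval's
identity and the bound on $\norm\Sigma_{\mathcal S}$ then give
\[
\sum_ds_d\sum_\omega\hat\Sigma(d,\omega)
\bigl(\hat G(d,\omega+\eta)-\hat G(d,\omega)\bigr)
=2\pi iI(1)+O(\beta^{-1/10})\longrightarrow0 .
\]
By \eqref{symbol}, along our sequence the left side tends to the Stieltjes integral
$\sum_ds_d\int\hat\Sigma\,d\hat G$ of the limiting functions, which includes the
jump of $\hat G$ at $\omega=0$. Integrating by parts, and using the symmetry under
$\omega\to-\omega$, we obtain
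\begin{equation}\label{LWid}
\lim_{R\to\infty}\int_0^R\!\!\int_{-2}^2
\re\frac{i\partial_\omega\Sigma}{\Delta}\,dm(E)\,d\omega=0 .
\end{equation}

Finally,
\[
\re\frac1\Delta=-\partial_\omega\arg\Delta-\re\frac{i\partial_\omega\Sigma}\Delta .
\]
For $\omega>0$ the argument of $\Delta$ lies in $(-\pi,0)$. It tends to $-\pi/2$ as
$\omega\to\infty$. As $\omega\to0$ it tends to $-\pi$ for $E<E_F$ and to $0$ for
$E>E_F$. Integrating \eqref{occupation} against $dm$ and using \eqref{LWid} gives
$\varrho(n_{xs})=\int n\,dm=m([-2,E_F])$.
\end{proof}

\end{document}
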